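\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\RP}{\operatorname{Re}}
\newcommand{\IP}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\BF}{\mathbf{F}}

\begin{document}

\title[Gravity waves on monotone shear flows]{A short proof of the spectral theorem of Liu and Zeng for gravity waves on monotone shear flows}
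\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Liu and Zeng on the neutral and unstable modes of 2-dim gravity waves linearized at a monotone shear flow $U$. It rests on a.) an exact formula for the solution of the Rayleigh equation as a Cauchy integral in the wave speed, and b.) an energy identity which gives the non-degeneracy at the bottom velocity directly. The hypothesis $U\in C^6$ is relaxed to $U\in C^4$, apart from the higher smoothness of two branches. There the original statement needs a correction. For $U\in C^6$ these branches are $C^{3,\alpha}$ for all $\alpha<1$, but we show by an example that they need not be $C^4$. They are $C^{4,\alpha}$ if $U\in C^{6,\alpha}$.
\end{abstract}
\maketitle

\section{Introduction}

Let an ideal fluid of unit density fill the planar region $\{-h<x_2<\eta(t,x_1)\}$ under gravity $g>0$. Its velocity $v$ and pressure $p$ obey
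\begin{equation}\label{E:Euler}
\begin{aligned}
&\p_t v+(v\cdot\nabla)v+\nabla p+g\vec e_2=0,\quad \nabla\cdot v=0, && -h<x_2<\eta,\\
&\p_t\eta+v_1\p_{x_1}\eta=v_2,\quad p=0, && x_2=\eta,\\
&v_2=0, && x_2=-h.
\end{aligned}
\end{equation}
Every shear flow $v=(U(x_2),0)^T$ under the flat surface $\eta=0$ is an equilibrium. We study the spectrum of the linearization there, assuming that for some fixed integer $n\ge1$ and some $\alpha\in(0,1)$
\begin{equation}\tag{{\bf H}}
U\in C^4\cap C^{n+2,\alpha}([-h,0]),\qquad U'>0\ \text{ on }[-h,0].
\end{equation}
If only $U\in C^4$ is known, one takes $n=1$ and any $\alpha$. From now on we write $x$ for $x_2$ and
\[
a=U(-h),\qquad b=U(0),\qquad V=U''\circ U^{-1}.
\]
The zeros of $V$ in $(a,b)$ are the interior inflection values of $U$.

\subsection{The linearized eigenvalue problem}

A solution of the linearization of \eqref{E:Euler} with vertical velocity $e^{ik(x_1-ct)}y(x)$, where $k\in\R$ and $c=c_R+ic_I$, corresponds to the eigenvalue $-ikc$. Such solutions are determined (see \cite{Yih72,HL08,LZ23}) by the Rayleigh equation
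\begin{equation}\label{E:Ray}
(U-c)(y''-k^2y)=U''y,\qquad x\in(-h,0),
\end{equation}
and the boundary conditions
\begin{equation}\label{E:BC}
y(-h)=0,\qquad B_cy:=(b-c)^2y'(0)-\big(U'(0)(b-c)+g\big)y(0)=0.
\end{equation}

\begin{definition}
We call $(k,c)$ a mode if \eqref{E:Ray}--\eqref{E:BC} has a non-zero solution in $H^2$. It is singular if $c\in[a,b]$, neutral if $c\in\R$, and unstable if $c_I>0$.
\end{definition}

The set of modes is invariant under $k\mapsto-k$ and $c\mapsto\bar c$. It therefore suffices to describe it for $k\ge0$ and $c$ in the closed half plane $\HH=\{c_I\ge0\}$.

\subsection{Main results}

For real quantities, $A\asymp B$ means $A=\theta B$ with $C^{-1}\le\theta\le C$, where $C>0$ is independent of $k$. In particular $A$ and $B$ have the same sign and vanish together. The following is the main theorem of Liu and Zeng \cite[Theorem 1.1]{LZ23}, with the changes in regularity explained in Remark \ref{R:compare}.

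\begin{theorem}\label{T:main}
Assume {\rm({\bf H})}. If $(k,c)$ is a singular mode, then $c=a$ or $c$ is an interior inflection value. In addition, we have the following.
\begin{enumerate}
\item There are an even analytic function $c^+:\R\to(b,\infty)$, a number $k_0>0$, and an even complex valued $C^{n,\alpha}$ function $c^-$ on $\{|k|\ge k_0\}$ with these properties.
\begin{enumerate}
\item For $k\ge k_0$,
\[
c^\pm(k)=b\pm\sqrt{g/k}+O(k^{-1}),\qquad c_I^-(k)\asymp k^{-\frac32}e^{-\frac{2\sqrt{gk}}{U'(0)}}\,V\big(c_R^-(k)\big).
\]
\item For $k\ge k_0$ and $c\in\HH$, $(k,c)$ is a mode iff $c=c^+(k)$ or $c=c^-(k)$.
\item For all $k$, the only mode with $c\in(b,\infty)$ is $c=c^+(k)$, and $(c^+)'(k)<0$ for $k>0$.
\end{enumerate}
\item There is exactly one $k_-\ge0$ for which $(k_-,a)$ is a mode, and $k_->0$. There are $\ep,\rho>0$ and an even function $c_-$ on $\{|k|\le k_-+\ep\}$, of class $C^{1,\beta}$ for all $\beta<1$, with these properties.
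\begin{enumerate}
\item On $(-k_-,k_-)$, $c_-$ is real, analytic, and less than $a$. Also $c_-(k_-)=a$ and $c_-'>0$ on $(0,k_-]$.
\item The modes with $c$ outside the closed disk with diameter $[a,b]$ are exactly $(k,c^+(k))$, $k\in\R$, and $(k,c_-(k))$, $|k|<k_-$.
\item For $k\in[k_-,k_-+\ep]$,
\[
\RP c_-'(k)>0,\qquad \IP c_-(k)\asymp (k-k_-)^2\,V\big(\RP c_-(k)\big).
\]
For $|k-k_-|\le\ep$ and $c\in\HH$, $(k,c)$ is a mode with $|c-a|\le\rho$ iff $c=c_-(k)$.
\end{enumerate}
\item Let $c_0=U(x_0)$ be an interior inflection value.
\begin{enumerate}
\item The set $S=\{k\ge0\mid (k,c_0)\text{ is a mode}\}$ has one or two elements, and $\max S>0$.
\item If $U'''(x_0)\ne0$ and $k_*\in S\setminus\{0\}$, there are $\ep,\rho>0$ and a $C^{n,\alpha}$ function $\CC$ on $[k_*-\ep,k_*+\ep]$ such that
\[
\CC(k_*)=c_0,\qquad \CC_I(k)\asymp(k-k_*)U'''(x_0).
\]
For $|k-k_*|\le\ep$ and $c\in\HH$, $(k,c)$ is a mode with $|c-c_0|\le\rho$ iff $c=\CC(k)$.
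\end{enumerate}
\item Unstable modes with $k>0$ exist if $U''$ has a non-degenerate zero in $(-h,0)$, or if the set $\{x\in(-h,0)\mid U''(x)>0\}$ accumulates at $-h$ or at $0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:compare}
a.) In \cite{LZ23} the hypothesis is $U\in C^6$, and $c^-$ and $\CC$ are asserted to be $C^4$. Theorem \ref{T:main} gives all the other conclusions already for $U\in C^4$. It gives $c^-,\CC\in C^{3,\alpha}$ for all $\alpha<1$ if $U\in C^6$, and $c^-,\CC\in C^{4,\alpha}$ if $U\in C^{6,\alpha}$. The $C^4$ assertion for $U\in C^6$ is false, by the proposition below.\\
b.) Here $g$ and $h$ are fixed, and the constants depend on them and on $U$. In (3b) they also depend on $x_0$, and we have read the interval $[-k_*-\ep,k_*+\ep]$ printed in \cite{LZ23} as $[k_*-\ep,k_*+\ep]$.\\
c.) For special sign patterns of $U''$, \cite[Theorems 1.2 and 1.3]{LZ23} go on to connect these branches by continuation and a count of zeros. We do not revisit that step.
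\end{remark}

\begin{proposition}\label{P:sharp}
There is $U\in C^6$ with $U'>0$ such that no $C^4$ function $c^-$ satisfies (1a) and (1b), for any $k_0$, and such that at some non-degenerate inflection value no $C^4$ function $\CC$ satisfies (3b).
\end{proposition}

\subsection{Background and discussion}\mbox{}

$\bullet$ {\it Channel flows.} The substitution $y=(U-c)w$ and its energy identity underlie Howard's semicircle theorem \cite{How61}. The bifurcation of unstable modes from an inflection value goes back to Tollmien \cite{To35}. Lin \cite{Lin03} proved it rigorously, and Kumar and O\.za\'nski \cite{KO23} gave a short proof based on the Plemelj formula. The solution of \eqref{E:Ray} which vanishes at the critical layer is classical, and is a basic tool of Wei, Zhang, and Zhao \cite{WZZ18}. Balmforth and Morrison \cite{BM99} expressed the dispersion function as a singular integral of continuum eigenfunctions, which they obtained from a regular Fredholm equation. Our Lemma \ref{L:rep} is in the same spirit.

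$\bullet$ {\it Gravity waves.} Yih \cite{Yih72} extended the semicircle theorem to \eqref{E:Ray}--\eqref{E:BC}. Neutral modes at $a$ and at inflection values appear in his work and that of Hur and Lin \cite{HL08}. For asymptotic studies and explicit examples of the critical layer instability see \cite{Shr93,YW14,MPR25}. The only earlier proof of Theorem \ref{T:main} known to us is that of \cite{LZ23}, which relies on the analysis of the Rayleigh equation in \cite{LZ21}.

$\bullet$ {\it Comparison with the proof of Liu and Zeng.} We keep their dispersion function $F$, their formulas for $F_I$ and $\p_kF$, their test function at an inflection value, and their device of extending $F$ across the real axis. All of these are derived below, and no result of \cite{LZ21,LZ23} is assumed. The argument is shortened in two places.

* {\it The singular Rayleigh equation.} In \cite{LZ21} the solution and its derivatives in $c$ are estimated separately below, inside, and above the critical layer, uniformly as $c_I\to0$. A Cauchy formula for $y'(0)/y(0)$ is then deduced, but its density contains the unknown $|y(0)|^{-2}$, and in \cite{LZ23} the contour has to avoid the zeros of $y(0)$. We instead verify by differentiation a formula \eqref{E:rep} for $y$ itself, in which $c$ enters only through the Cauchy kernel. Boundary values, regularity, and bounds for large $k$ are read off from it.

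* {\it The non-degeneracy at $c=a$.} In \cite[Subsection 3.4]{LZ23}, $\p_cF(k_-,a)\ne0$ is proved by contradiction, through a localized perturbation of $U$ and a long computation of second derivatives. Here the energy identity gives $\p_cF(k_-,a)\le-2g/(b-a)$ in a few lines (Lemma \ref{L:signs}). It also shows that $F$ is monotone on both real half lines, so the real branches need no continuation or index argument.

\medskip
\noindent{\bf Notations.} Subscripts $R$ and $I$ mark real and imaginary parts. H\"older regularity on non-compact sets is meant locally. At $k=0$, $k^{-1}\sinh kx$ stands for $x$.

\section{Preliminary analysis}

For bounded $f$ on $[a,b]$, extended by zero to $\R$, let
\[
\CK f(c)=\int_a^b\frac{f(u)}{u-c}\,du.
\]
We use the Plemelj--Privalov theorem \cite[Chapter 2]{Mus53} in the following form. {\it Let $f\in C^{l,\beta}(I)$, where $I\subset\R$ is an open interval, $l\ge0$, and $0<\beta<1$. Then $\CK f$ extends from $\{c_I>0\}$ to a $C^{l,\beta}$ function on $\{c_I>0\}\cup I$, with local norms at most $C(|f|_{L^\infty}+|f|_{C^{l,\beta}(I)})$. If $f$ is real, then $\IP\CK f=\pi f$ on $I$.} (The case $l\ge1$ reduces to $l=0$ by a cut-off and integration by parts.) Values at real $c$ are always limits from above.

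\subsection{The homogeneous Rayleigh equation}

Where $U\ne c$, the substitution $y=(U-c)w$ turns \eqref{E:Ray} into
\begin{equation}\label{E:w}
\big((U-c)^2w'\big)'=k^2(U-c)^2w.
\end{equation}
We first construct the solutions which vanish at the critical layer.

\begin{lemma}\label{L:phi}
For $k\in\R$ and $\xi\in[-h,0]$, equation \eqref{E:Ray} with $c=U(\xi)$ has a real solution $\phi_\xi\in C^2([-h,0])$ with $\phi_\xi(\xi)=0$ and $\phi_\xi'(\xi)=1$. It has the following properties.
\begin{enumerate}
\item Every $H^2$ solution vanishing at $\xi$ is a multiple of $\phi_\xi$, and $\phi_\xi(x)/(x-\xi)>0$.
\item If $U''$ is $C^l$ or $C^{l,\beta}$, then $\phi_\xi(x)/(x-\xi)$ and $\phi_\xi'(x)$ lie in the same class as functions of $(x,\xi)\in[-h,0]^2$, and are analytic in $k$ with values in that class.
\item For $k\ge1$, $0\le l\le2$, and $j=0,1$,
\[
|\p_\xi^l\p_x^j\phi_\xi(x)|\le Ck^{l+j-1}e^{k|x-\xi|}.
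\]
Moreover $k\phi_\xi(x)/\sinh k(x-\xi)\to1$ uniformly as $k|x-\xi|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=x-\xi$ and $\phi_\xi(\xi+\theta s)=s\psi(\theta)$, $0\le\theta\le1$. The problem becomes
\[
\psi''=\Big(\kappa^2+\frac{q(\theta)}\theta\Big)\psi,\quad \psi(0)=0,\quad\psi'(0)=1,\qquad
\kappa=ks,\quad q(\theta)=\frac{sU''(\xi+\theta s)}{\int_0^1U'(\xi+r\theta s)\,dr}.
\]
For arbitrary $\kappa\in\C$ and $q\in C^0([0,1],\C)$ it is solved by $\psi=\sum_{j\ge0}\psi_j$, where
\[
\psi_0(\theta)=\frac{\sinh\kappa\theta}\kappa,\qquad \psi_{j+1}(\theta)=\int_0^\theta\psi_0(\theta-r)q(r)\psi_j(r)\frac{dr}r.
\]
Indeed, $\mu(\theta)=\min\{\theta,|\kappa|^{-1}\}$ is non-decreasing, so induction gives
\[
\max\Big\{\frac{|\psi_j(\theta)|}{\mu(\theta)},\,|\psi_j'(\theta)|\Big\}\le e^{|\kappa_R|\theta}\frac{\Lambda(\theta)^j}{j!},\qquad \Lambda(\theta)=|q|_{C^0}\int_0^\theta\mu(r)\frac{dr}r\le|q|_{C^0}.
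\]
Thus $\psi(1)$ and $\psi'(1)$ are entire functions of $(\kappa,q)$. For bounded $q$ they are $O\big(e^{|\kappa_R|}/(1+|\kappa|)\big)$ and $O(e^{|\kappa_R|})$, respectively. By Cauchy's inequalities on unit balls, so are their derivatives in $(\kappa,q)$.

Taking $x=-h$ and $x=0$ defines $\phi_\xi$ on the two sides of $\xi$, and the equation shows that $\phi_\xi''$ is continuous at $\xi$. Two $C^1$ solutions on one side which vanish at $\xi$ have zero Wronskian. This proves the uniqueness in (1), and hence $\phi_\xi(x)=s\psi(1)$ and $\phi_\xi'(x)=\psi'(1)$ for all $x$. The map $(x,\xi)\mapsto q\in C^0$ is as regular as $U''$, so the chain rule gives (2) and the bound in (3). The limit in (3) holds because $\Lambda(1)\to0$ as $|\kappa|\to\infty$.

Finally, $w=\phi_\xi/(U-c)$ is positive at $\xi$, and $(U-c)^2w'=(U-c)\phi_\xi'-U'\phi_\xi$ vanishes there. By \eqref{E:w}, $w$ is non-decreasing in $|x-\xi|$ as long as it is positive. Hence $w>0$ everywhere.
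\end{proof}

Let $m(\xi)=-\phi_\xi(-h)$. By the lemma, $m(\xi)/(\xi+h)$ is positive and continuous in $(k,\xi)\in\R\times[-h,0]$. For $c\notin[a,b]$, let $y_-(k,c,x)$ be the solution of \eqref{E:Ray} with $y_-(-h)=0$ and $y_-'(-h)=1$. The next formula is the basis of the paper.

\begin{lemma}\label{L:rep}
For $c\notin[a,b]$,
\begin{equation}\label{E:rep}
y_-(k,c,x)=\frac{\sinh k(x+h)}k+\int_{-h}^x\frac{U''(\xi)m(\xi)\phi_\xi(x)}{U(\xi)-c}\,d\xi.
\end{equation}
In particular, with $f_j(U(\xi))=U''(\xi)m(\xi)\,\p_x^j\phi_\xi(0)/U'(\xi)$, so that $f_0(a)=f_1(a)=f_0(b)=0$,
\begin{equation}\label{E:trace}
y_-(0)=k^{-1}\sinh kh+\CK f_0(c),\qquad y_-'(0)=\cosh kh+\CK f_1(c).
\end{equation}
The function $y_-$ extends continuously to $c\in\HH$, uniformly in $x$, and $y_-'(0)$ extends continuously to $\HH\setminus\{b\}$. The boundary values satisfy the following.
\begin{enumerate}
\item If $c=U(\xi)\in(a,b]$, then $y_-(\xi)=m(\xi)$. If also $c\ne b$, then
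\[
\IP\big(y_-'(0)\overline{y_-(0)}\big)=\pi U''(\xi)m(\xi)^2/U'(\xi).
\]
\item If $c=a$, then $y_-=\phi_{-h}$. If $c$ is an interior inflection value, then $U''/(U-c)$ is continuous and $y_-$ is the real $C^2$ solution of the initial value problem. In both cases $y_-'(0)$ is the derivative of this solution at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde m$ solve the Volterra equation
\begin{equation}\label{E:Volterra}
\tilde m(x)+\int_{-h}^x\frac{P(x,\xi)}{U(x)-U(\xi)}\,d\xi=\frac{\sinh k(x+h)}k,\qquad P(x,\xi)=U''(\xi)\tilde m(\xi)\phi_\xi(x).
\end{equation}
Its kernel is $C^2$ by Lemma \ref{L:phi}(2), so $\tilde m$ exists, is real and $C^1$, and vanishes at $-h$. Let $y$ be the right side of \eqref{E:rep} with $\tilde m$ in place of $m$. We have $P=0$ and $\p_xP=U''\tilde m$ on $\xi=x$. Differentiating twice and using the equation of $\phi_\xi$, we find
\[
(U(x)-c)(y''-k^2y)=U''(x)\Big[\tilde m(x)+\int_{-h}^xP(x,\xi)\Big(\frac1{U(x)-U(\xi)}+\frac1{U(\xi)-c}\Big)d\xi\Big].
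\]
By \eqref{E:Volterra} the bracket equals $y$. Since $y(-h)=0$ and $y'(-h)=1$, we conclude $y=y_-$.

In the variable $u=U(\xi)$, the integral defining $y$ is a Cauchy integral over $[a,U(x)]$. Its density vanishes at both ends, so its extension by zero is Lipschitz, uniformly in $x$. The density for $y'(0)$ is Lipschitz except for a jump at $b$. The Plemelj--Privalov theorem now gives the continuous extensions.

To identify $\tilde m$, fix $\xi\in(-h,0]$, take $c=U(\xi)+i\ep$, and let $W=y_-\phi_\xi'-y_-'\phi_\xi$. Then
\[
W(-h)=m(\xi),\qquad W'=\frac{-i\ep}{U-c}\cdot\frac{U''\phi_\xi}{U-U(\xi)}\,y_-.
\]
As $\ep\to0+$, $W'$ stays bounded and tends to zero for $x\ne\xi$. Hence $W(x)\to m(\xi)$ for every $x$. On the other hand, $W(\xi)=y(\xi)\to\tilde m(\xi)$ by dominated convergence and \eqref{E:Volterra}. So $\tilde m=m$, which proves \eqref{E:rep}, \eqref{E:trace}, and the first claim in (1). For $\xi<0$, the limit of $W(0)$ and the Plemelj formula give, at $c=U(\xi)$,
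\[
y_-(0)\phi_\xi'(0)-y_-'(0)\phi_\xi(0)=m(\xi),\qquad
\IP\big(y_-(0),y_-'(0)\big)=\frac{\pi U''(\xi)m(\xi)}{U'(\xi)}\big(\phi_\xi(0),\phi_\xi'(0)\big).
\]
These two identities imply the second claim in (1).

Since $m(\xi)/(U(\xi)-a)$ is continuous, \eqref{E:rep} and its $x$-derivative pass to the limit $c=a$, where the above differentiation remains valid. So $y_-=\phi_{-h}$ by Lemma \ref{L:phi}(1). At an interior inflection value, $U''/(U-c-i\ep)\to U''/(U-c)$ in $L^1$, so the solutions of the initial value problem converge in $C^1$.
\end{proof}

\subsection{The dispersion relation}

On the set $\CD=\{(k,c)\in\R\times\HH\mid c\ne b,\ y_-(k,c,0)\ne0\}$, which is open in $\R\times\HH$, define
\begin{equation}\label{E:F}
Y(k,c)=\frac{y_-'(0)}{y_-(0)},\qquad F(k,c)=\frac{B_cy_-}{y_-(0)}=(b-c)^2Y-U'(0)(b-c)-g.
\end{equation}
These functions are even in $k$, and analytic where $c\notin[a,b]$. For real $c$, Lemma \ref{L:rep} gives
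\begin{equation}\label{E:FI}
F_I(k,c)=\frac{\pi(b-c)^2m(\xi)^2}{U'(\xi)|y_-(0)|^2}\,V(c)\ \text{ if } c=U(\xi)\in[a,b),\qquad F_I(k,c)=0\ \text{ if } c\notin[a,b].
\end{equation}

\begin{lemma}\label{L:modes}
The modes with $c\in\HH$ are exactly the zeros of $F$ in $\CD$. For a singular mode, $c=a$ or $c$ is an interior inflection value.
\end{lemma}

\begin{proof}
Suppose $c\notin(a,b]$, or $c$ is an interior inflection value. By Lemmas \ref{L:phi}(1) and \ref{L:rep}(2), the $H^2$ solutions vanishing at $-h$ are the multiples of $y_-$. As $y_-(0)$ and $y_-'(0)$ are not both zero, $B_cy_-=0$ iff $y_-(0)\ne0$ and $F=0$.

Otherwise $c=U(\xi)$, where either $\xi=0$, or $\xi\in(-h,0)$ and $U''(\xi)\ne0$. Then $(k,c)$ is not a zero of $F$ in $\CD$, by definition or by \eqref{E:FI}. An $H^2$ solution of \eqref{E:Ray}--\eqref{E:BC} has $y(\xi)=0$, because $B_by=-gy(0)$ in the first case and $U''y/(U-c)\in L^2$ in the second. So it is a multiple of $\phi_\xi$, and $\phi_\xi(-h)\ne0$ forces $y=0$.
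\end{proof}

\section{Distribution of the eigenvalues}

\subsection{Regularity and size of $Y(k,c)$}

Both lemmas of this subsection follow from \eqref{E:trace}. By Lemma \ref{L:phi}(2), the densities $f_0,f_1$ are analytic in $k$ with values in $C^2\cap C^{n,\alpha}([a,b])$.

\begin{lemma}\label{L:reg}
$Y$ and $F$ are $C^{n,\alpha}$ on $\CD\cap\{c\ne a\}$, and $C^{1,\beta}$ on $\CD$ for all $\beta<1$. Moreover $\R\times\{a\}\subset\CD$.
\end{lemma}

\begin{proof}
For $c\ne a$ this is the Plemelj--Privalov theorem. At $c=a$ we have $y_-(0)=\phi_{-h}(0)>0$ and $Y_a:=Y(k,a)=\phi_{-h}'(0)/\phi_{-h}(0)$. Near $a$ write
\[
Y=Y_a+N/D,\qquad D=y_-(0),\qquad N=y_-'(0)-Y_a\,y_-(0).
\]
Up to polynomials in $c$, the functions $N$ and $(c-a)D$ are the Cauchy integrals of
\[
f_1-Y_af_0=\frac{U''(\xi)}{U'(\xi)}\,m(\xi)\big(\phi_\xi'(0)-Y_a\phi_\xi(0)\big)\qquad\text{and}\qquad(u-a)f_0.
\]
Both densities are $C^2$ with a double zero at $a$, so their extensions by zero are $C^{1,1}$ near $a$. Hence $N,(c-a)D\in C^{1,\beta}$ and $D\in C^{0,\beta}$ in $c$, all with analytic dependence on $k$. As $N$ vanishes at $a$, also $N/(c-a)=\int_0^1\p_cN(k,a+r(c-a))\,dr\in C^{0,\beta}$. Therefore $\p_kY$ and
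\[
\p_cY=\frac{\p_cN}D-\frac N{c-a}\cdot\frac{\p_c\big((c-a)D\big)-D}{D^2}
\]
are $C^{0,\beta}$ up to $c=a$.
\end{proof}

\begin{lemma}\label{L:large}
Let $\ell_e(c)=\log^+(1/|c-e|)$ for $e=a,b$. As $k\to+\infty$, $2ke^{-kh}y_-(0)\to1$ uniformly in $c\in\HH$. For large $k$ and $c\in\HH\setminus\{b\}$,
\[
|Y-k|\le C(\log k+\ell_b),\qquad\text{and}\qquad|\p_cY|\le Ck\log k\ \text{ if }\ |c-a|,|c-b|\ge1/k.
\]
\end{lemma}

\begin{proof}
By continuity we may assume $c_I>0$. Suppose $k\ge2$, $|f|\le M$, and $|f'|\le Mk$ on $[a,b]$. Let $u_0$ be the point of $[a,b]$ nearest to $c$. Subtracting $f(u_0)$ from $f$, we get
\begin{equation}\label{E:K}
\begin{split}
|\CK f(c)|&\le M\int_a^b\min\Big\{k,\frac2{|u-u_0|}\Big\}du+|f(u_0)|\,\Big|\log\frac{b-c}{a-c}\Big|\\
&\le CM\log k+|f(u_0)|(\ell_a+\ell_b).
\end{split}
\end{equation}
If $f$ vanishes at an end point $e$, then $|f(u_0)|\le M\min\{1,k|c-e|\}$, and the term with $\ell_e$ is absorbed into $CM\log k$.

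For $j=0,1$, \eqref{E:trace} gives
\[
A_j:=2k^{1-j}e^{-kh}\p_x^jy_-(0)=1-(-1)^je^{-2kh}+\CK\hat f_j,\qquad \hat f_j=2k^{1-j}e^{-kh}f_j.
\]
By Lemma \ref{L:phi}(3), $|\p_u^l\hat f_j|\le Ck^{l-1}$ for $l\le2$. We apply \eqref{E:K} to $\hat f_j$ and $\hat f_j'$ and obtain
\[
A_0=1+O\Big(\frac{\log k}k\Big),\quad A_1=1+O\Big(\frac{\log k+\ell_b}k\Big),\quad
\p_cA_j=\CK\hat f_j'-\frac{\hat f_j(b)}{b-c}=O(\log k),
\]
the last for $|c-a|,|c-b|\ge1/k$. Since $Y=kA_1/A_0$, the lemma follows.
\end{proof}

\subsection{Neutral modes at interior inflection values}

\begin{lemma}\label{L:S}
For an interior inflection value $c_0=U(x_0)$, the set $S$ has one or two elements and $\max S>0$.
\end{lemma}

\begin{proof}
For $k\ge0$, we have $k\in S$ iff $-k^2$ is an eigenvalue of the regular Sturm--Liouville operator $-\p_x^2+U''/(U-c_0)$ with the boundary conditions \eqref{E:BC}. Its quadratic form is
\[
\int_{-h}^0\Big(y'^2+\frac{U''y^2}{U-c_0}\Big)dx-\frac{U'(0)(b-c_0)+g}{(b-c_0)^2}\,y(0)^2,\qquad y\in H^1,\quad y(-h)=0.
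\]
On the test function $y=\max\{U-c_0,0\}$ of \cite{LZ23}, the integral is $\int_{x_0}^0(U'(U-c_0))'dx$, so the form equals $-g$. Thus the lowest eigenvalue is negative.

If $k\in S$, the eigenfunction $y_-$ is independent of $\phi_{x_0}$, which solves the same equation and vanishes only at $x_0$. By Sturm's separation theorem $y_-$ has at most two zeros in $[-h,0]$, one of which is $-h$. The $j$-th eigenfunction has $j-1$ zeros in $(-h,0)$ \cite[Chapter 8]{CL55}, so $-k^2$ is the first or the second eigenvalue.
\end{proof}

\subsection{Monotonicity of $F$ and the non-degeneracy at $c=U(-h)$}

\begin{lemma}\label{L:signs}
\mbox{}
\begin{enumerate}
\item If $(k,c)\in\CD$, $k>0$, and $c\in\R\setminus(a,b]$ or $c$ is an interior inflection value, then $\p_kF>0$.
\item If $(k,c)$ is a mode and $c_I\ne0$, then $c_I^2\le(b-c_R)(c_R-a)$, that is, $c$ lies in the closed disk with diameter $[a,b]$.
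\item If $c\in\R\setminus[a,b]$, then $(k,c)\in\CD$. We have $\p_cF>0$ for $c>b$ and $\p_cF<0$ for $c<a$. Moreover
\begin{equation}\label{E:nondeg}
\p_cF\le-\frac{2(F+g)}{b-c}\qquad\text{for all }c\le a.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\notin[a,b]$ we have $(y_-\p_ky_-'-y_-'\p_ky_-)'=2ky_-^2$. So
\[
\p_kF=2k(b-c)^2y_-(0)^{-2}\int_{-h}^0y_-^2\,dx.
\]
This extends to $\CD$ by continuity, and it proves (1) because $y_-$ is real in those cases.

For $c\notin[a,b]$, let $w$ be a non-zero multiple of $y_-/(U-c)$ and let $Q=|w'|^2+k^2|w|^2$. From \eqref{E:w} and \eqref{E:F},
\begin{equation}\label{E:energy}
\int_{-h}^0(U-c)^2Q\,dx=(b-c)^2w'(0)\overline{w(0)}=(F+g)|w(0)|^2,
\end{equation}
where the second equality holds on $\CD$. Statement (2) is the semicircle theorem \cite{How61,Yih72}. To recall its proof, let $F=0$ and normalize $\int Q=1$. The imaginary part of \eqref{E:energy} gives $\int UQ=c_R$, and the real part gives
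\[
c_I^2\le\int(U-c_R)^2Q=(b-c_R)(c_R-a)-\int(b-U)(U-a)Q\le(b-c_R)(c_R-a).
\]

For real $c$ the left side of \eqref{E:energy} is positive. Hence $w(0)\ne0$, and we normalize $w(0)=1$. Differentiate \eqref{E:energy} in $c$. The terms containing $\p_cw$ integrate to zero, since $w$ solves \eqref{E:w} and $\p_cw$ vanishes at both ends. Thus
\[
F+g=\int_{-h}^0(U-c)^2Q\,dx,\qquad \p_cF=-2\int_{-h}^0(U-c)Q\,dx.
\]
This gives the signs in (3). For $c<a$ we have $0<U-c\le b-c$, which yields \eqref{E:nondeg}. By Lemma \ref{L:reg} the inequality persists at $c=a$.
\end{proof}

\subsection{Bifurcation from the real axis}

One lemma produces all three complex branches. It adapts the extension and contraction arguments of \cite[Lemmas 3.11 and 3.15]{LZ23}.

\begin{lemma}\label{L:root}
There is $\delta\in(0,\frac14]$, depending only on $n$, with the following property. Let $c_*\in\R$, $r>0$, and $\lambda\in\C\setminus\{0\}$ be smooth functions of $k$ on an interval $J$, and let $H_k=\{c\in\HH\mid|c-c_*|\le r\}$. Suppose that for $k\in J$ and $c\in H_k$, $F$ is defined, is $C^{l,\beta}$ with $1\le l\le n$, and satisfies
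\[
|F(k,c_*)|\le\delta|\lambda|r,\qquad|\p_cF(k,c)-\lambda|\le\delta|\lambda|.
\]
Then there is a $C^{l,\beta}$ function $c(k)$ on $J$, independent of $l$ and $\beta$, such that
\begin{enumerate}
\item $|c(k)-c_*|\le2|F(k,c_*)/\lambda|\le r/2$;
\item a point $c\in H_k$ is a zero of $F(k,\cdot)$ iff $c=c(k)$, and at such a zero $c'(k)=-\p_kF/\p_cF$;
\item if $\lambda$ is real, then $c_I(k)\asymp-F_I(k,c_R(k))/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the upper half of the closed unit disk, $G(k,\zeta)=\zeta-F(k,c_*+r\zeta)/(\lambda r)$ satisfies $|\p_\zeta G|\le\delta$ and $|G|\le2\delta$. Extend it to $\zeta_I<0$ by the reflection \cite{Hes41}
\[
G(k,\zeta)=\sum_{j=1}^{n+1}\nu_j\,G(k,\zeta_R-i\zeta_I/j),\qquad\text{where }\ \sum_{j=1}^{n+1}\nu_j(-1/j)^s=1\ \text{ for } s=0,\dots,n.
\]
The extension is $C^{l,\beta}$. If $\delta$ is small, $G(k,\cdot)$ maps the unit disk into itself with Lipschitz constant at most $\frac12$. Its unique fixed point $\zeta(k)$ satisfies $|\zeta(k)|\le2|G(k,0)|$, and is $C^{l,\beta}$ by the implicit function theorem. Then $c(k)=c_*+r\zeta(k)$ satisfies (1) and (2). Finally,
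\[
|\zeta_I-G_I(k,\zeta_R)|=|G_I(k,\zeta)-G_I(k,\zeta_R)|\le\tfrac12|\zeta_I|\qquad\text{at }\zeta=\zeta(k).
\]
For real $\lambda$ we have $G_I(k,\zeta_R)=-F_I(k,c_R)/(\lambda r)$, which gives (3).
\end{proof}

\begin{remark}\label{R:local}
Suppose $c_*$ is real and $F(k_*,c_*)=0\ne\p_cF(k_*,c_*)$. By Lemma \ref{L:reg}, the hypotheses hold with the constants $c_*$, $\lambda=\p_cF(k_*,c_*)$, and $r=\rho$ on $J=[k_*-\ep,k_*+\ep]$, if first $\rho$ and then $\ep$ are chosen small. In this case $c(k_*)=c_*$.
\end{remark}

\subsection{The branches of modes}

We now prove Theorem \ref{T:main}. Its first assertion is part of Lemma \ref{L:modes}, which also lets us identify modes with zeros of $F$.

\medskip
\noindent$\bullet$ {\it The real branches.} By \eqref{E:trace}, $Y\to k\coth kh>0$ as $c\to\pm\infty$, so $F\to+\infty$. As $c\to b+$, we have $y_-(0)\to m(0)>0$ and $y_-'(0)=O(|\log(c-b)|)$, so $F\to-g$. By Lemma \ref{L:signs}(3), $F(k,\cdot)$ has exactly one zero $c^+(k)$ in $(b,\infty)$, and it is simple. Hence $c^+$ is even and analytic, and $(c^+)'=-\p_kF/\p_cF<0$ for $k>0$. This is (1c).

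For $k=0$ we have $\phi_{-h}=(U-a)/U'(-h)$, so $F(0,a)=-g$. By Lemmas \ref{L:signs}(1) and \ref{L:large}, $F(k,a)$ increases strictly to $+\infty$ on $k\ge0$. It therefore has a unique zero $k_-$ there, and $k_->0$. On $(-\infty,a]$, $F(k,\cdot)$ decreases strictly from $+\infty$ to $F(k,a)$. So it has a zero $c_-(k)<a$ iff $|k|<k_-$, and this zero is unique and simple. As before, $c_-$ is even and analytic, and $c_-'>0$ on $(0,k_-)$. With Lemma \ref{L:signs}(2), this proves (2b).

\medskip
\noindent$\bullet$ {\it The bifurcation at $c=a$.} By \eqref{E:nondeg},
\[
\lambda=\p_cF(k_-,a)\le-2g/(b-a)<0.
\]
Remark \ref{R:local} gives a curve $c(k)$ near $k_-$, of class $C^{1,\beta}$ for all $\beta<1$, with $c(k_-)=a$ and $c'(k_-)=-\p_kF/\lambda>0$. Shrink $\ep$ so that $c_R'\asymp1$. For $k<k_-$ we have $c_R(k)<a$, so $c_I(k)=0$ by \eqref{E:FI} and Lemma \ref{L:root}(3). Then $c(k)$ is a real zero of $F$, and so equals $c_-(k)$. We use $c(|k|)$ to extend $c_-$ to $|k|\le k_-+\ep$.

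For $k\ge k_-$, the point $\xi=U^{-1}(c_R(k))$ satisfies $m(\xi)\asymp\xi+h\asymp k-k_-$. Hence
\[
c_I(k)\asymp F_I(k,c_R(k))\asymp(k-k_-)^2\,V(c_R(k)).
\]
Together with Lemma \ref{L:root}(2), this proves (2a) and (2c).

\medskip
\noindent$\bullet$ {\it Inflection values.} Statement (3a) is Lemma \ref{L:S}. In (3b), differentiating \eqref{E:FI} along the real axis shows that $\IP\p_cF(k_*,c_0)$ is a positive multiple of $U'''(x_0)\ne0$. Remark \ref{R:local} gives a $C^{n,\alpha}$ curve $\CC$ which describes all nearby modes with $c\in\HH$. By Lemma \ref{L:signs}(1),
\[
\CC_I'(k_*)=\frac{\p_kF\,\IP\p_cF}{|\p_cF|^2}(k_*,c_0)
\]
has the sign of $U'''(x_0)$. This proves (3b) after shrinking $\ep$.

\medskip
\noindent$\bullet$ {\it Large wave numbers.} Put $c=b+z\sqrt{g/k}$, so that $F/g=z^2Y/k+U'(0)z/\sqrt{gk}-1$. For large $k$ we have $|z|^2\ell_b\le C|z|^2\log k+1$. Lemma \ref{L:large} then shows that $F$ is defined on $\HH\setminus\{b\}$ and
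\begin{equation}\label{E:Flarge}
|F/g-(z^2-1)|\le Ck^{-\frac12}(1+|z|^2),\qquad\text{while}\quad\p_cF=2z\sqrt{gk}+O(\log k)\ \text{ for }|z+1|\le\tfrac12.
\end{equation}
So every zero has $z=\pm1+O(k^{-1/2})$. A zero with $z$ near $1$ has $c_R>b$. It is real by Lemma \ref{L:signs}(2), and thus equals $c^+(k)$. Conversely $c^+(k)$ has $z>0$, which gives its expansion in (1a). Near $z=-1$, \eqref{E:Flarge} verifies the hypotheses of Lemma \ref{L:root} on $[k_0,\infty)$, for large $k_0$, with
\[
c_*=b-\sqrt{g/k},\qquad r=\tfrac\delta2\sqrt{g/k},\qquad\lambda=-2\sqrt{gk}.
\]
We obtain a $C^{n,\alpha}$ function $c^-(k)=c_*+O(k^{-1})$, which we extend evenly, and (1b) follows.

Let $\xi=U^{-1}(c_R^-)=-\sqrt{g/k}/U'(0)+O(k^{-1})$. By Lemmas \ref{L:phi}(3) and \ref{L:large}, $m(\xi)\asymp k^{-1}e^{k(\xi+h)}$ and $|y_-(0)|\asymp k^{-1}e^{kh}$. So Lemma \ref{L:root}(3) and \eqref{E:FI} give
\[
c_I^-\asymp k^{-\frac12}F_I(k,c_R^-)\asymp k^{-\frac32}e^{2k\xi}\,V(c_R^-)\asymp k^{-\frac32}e^{-\frac{2\sqrt{gk}}{U'(0)}}\,V(c_R^-).
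\]
This completes (1a).

\medskip
\noindent$\bullet$ {\it Instability.} A non-degenerate interior zero of $U''$ yields unstable modes by (3). The range of $\RP c_-$ contains an interval $(a,a+\ep')$, and that of $c_R^-$ contains an interval $(b-\ep',b)$. If $V>0$ at some point of either interval, then (2c) or (1a)--(1b) gives an unstable mode. This proves (4) and the theorem. \hfill$\square$

\subsection{The smoothness of the branches revisited}

This subsection is not used in the proof of Theorem \ref{T:main}. The loss of $C^4$ regularity occurs because the Cauchy integral of a continuous function, here $U^{(6)}$, may be unbounded.

\begin{proof}[Proof of Proposition \ref{P:sharp}]
Choose $\chi\in C^4(\R)$, supported in $[-\frac14,\frac14]$, with $\chi(s)=s+s^3|s|/\log(1/|s|)$ near $0$. Then $\chi^{(4)}(s)/s\sim24/(|s|\log(1/|s|))$ as $s\to0$. Define $U$ by
\[
U(0)=0,\qquad U'(0)=1,\qquad U''(x)=\sum_{j\ge j_0}2^{-5j}\chi(2^jx+1).
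\]
The terms have disjoint supports. For large $j_0$ we have $U\in C^6$ and $U'>0$, and each $x_j=-2^{-j}$ is a non-degenerate interior inflection point. Fix $c_0=U(x_j)$ and let $T=U^{(6)}\circ U^{-1}$. By construction,
\begin{equation}\label{E:div}
\int_{[a,b]\cap\{|u-c_0|>d\}}\frac{T(u)}{u-c_0}\,du\to+\infty\qquad\text{as }d\to0+.
\end{equation}
Let $k_*\in S\setminus\{0\}$, and let $k\to k_*$ from the side on which $\CC_I>0$. On that side $\CC$ is determined by (3b) and is analytic. We claim that $|\CC^{(4)}(k)|\to\infty$.

By \eqref{E:trace}, $\BF=B_cy_-$ differs by a polynomial in $c$, with coefficients analytic in $k$, from $\CK(VE)$, where
\[
E(k,u)=m(\xi)\,B_u\phi_\xi/U'(\xi),\qquad u=U(\xi).
\]
By Lemma \ref{L:phi}(2), $E$ is $C^4$ in $u$. Also $E(k_*,c_0)\ne0$, since at this point $B_{c_0}y_-=0$ and $\phi_{x_j}$ is independent of $y_-$. As $V(c_0)=0$, the chain and product rules give, uniformly for $k$ near $k_*$,
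\[
\p_u^4(VE)=\gamma_1(k)T(u)+\gamma_0(k)+O(|u-c_0|),\qquad\gamma_1(k)=E(k,c_0)/U'(x_j)^4,
\]
with $\gamma_0$ bounded. Let $c=\CC(k)$ and $d=|c-c_0|$. By (3b) we have $c_I\asymp d$, and so $|u-c|\asymp|u-c_0|+d$ for real $u$. Integrating by parts four times, we get
\[
\p_c^4\BF(k,c)=\gamma_1(k)\,\CK T(c)+O(1).
\]
Since $T$ is bounded, $\CK T(c)$ differs from the integral in \eqref{E:div} by $O(1)$. Hence $|\p_c^4\BF(k,\CC(k))|\to\infty$. On the other hand, the first three derivatives of $\CC$ are bounded, and so are the derivatives of $\BF$ of order at most three in $c$. Differentiating $\BF(k,\CC(k))=0$ four times therefore gives
\[
\p_c\BF\,\CC^{(4)}+\p_c^4\BF\,(\CC')^4=O(1).
\]
As $\CC'(k_*)\ne0$, the claim follows.

Finally, let $c^-$ be any continuous function satisfying (1a) and (1b). By (1a), for large $j$ there is $k_j>k_0$ with $c_R^-(k_j)=U(x_j)$, and then $c_I^-(k_j)=0$. So $(k_j,U(x_j))$ is a mode. By (1b), $c^-$ agrees on one side of $k_j$ with the unstable branch $\CC$ issuing from this mode. Thus $c^-$ is not $C^4$.
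\end{proof}

\end{document}
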